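\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\SFU}{\mathcal{S}4_u}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\All}{\textnormal{\textsc{All}}}
\newcommand{\Con}{\textnormal{\textsc{Con}}}
\newcommand{\NP}{\textnormal{\textsc{NP}}}
\newcommand{\PSpace}{\textnormal{\textsc{PSpace}}}
\newcommand{\ExpTime}{\textnormal{\textsc{ExpTime}}}
\newcommand{\NExpTime}{\textnormal{\textsc{NExpTime}}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
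\newcommand{\tp}{\operatorname{tp}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\Lc}{\mathrm{Left}}
\newcommand{\Rc}{\mathrm{Right}}
\newcommand{\win}{w_{\mathrm{in}}}
\newcommand{\wacc}{w_{\mathrm{acc}}}
\newcommand{\combs}{%
  \foreach \p in {1,2,3}{
    \draw (8,2*\p) -- (1,2*\p) -- (1,2*\p+1) -- (8,2*\p+1);
    \draw (2*\p,8) -- (2*\p,1) -- (2*\p+1,1) -- (2*\p+1,8);
    \node at (0.2,2*\p+0.5) {$w_{\p}$};
    \node at (2*\p+0.5,0.4) {$w_{\p}$};}
  \draw (8,1)--(8,2) (8,3)--(8,4) (8,5)--(8,6) (8,7)--(8,9);
  \draw (1,8)--(2,8) (3,8)--(4,8) (5,8)--(6,8) (7,8)--(9,8);
  \node at (8.7,4.5) {$d$};
  \node at (4.5,8.7) {$e$};}

\title{Spatial logics with connectedness predicates:\\ a proof with two combs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kontchakov, Pratt-Hartmann, Wolter and Zakharyaschev showed that
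quantifier-free topological logics are \PSpace-complete with one
connectedness constraint, \ExpTime-complete with two or more, and
\NExpTime-complete with component counting. We give a short proof of
this classification. The two exponential lower bounds come from a
single formula, whose intended model is a pair of combs crossing in the
plane. The three upper bounds come from a single lemma on types.
\end{abstract}

\section{Introduction}

Qualitative spatial reasoning describes a scene by the relations between
its regions, without using coordinates. Its best-known formalism,
$\mathcal{RCC}$-8~\cite{EF91,RCC92}, has variables for regions and
predicates such as `overlaps' and `touches from outside'. If sums,
products and complements of regions are allowed~\cite{WZ00}, all these
predicates can be defined from equality and the \emph{contact} predicate
$C(r,s)$, which says that $r$ and $s$ share a point. The resulting
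language is called $\cC$. Removing contact leaves the language $\cB$ of
Boolean algebras. Admitting arbitrary sets, with their interiors and
closures~\cite{MT44}, leads to the richer language $\SFU$. Over
arbitrary spaces, satisfiability is \NP-complete for $\cB$ and $\cC$ and
\PSpace-complete for $\SFU$; see~\cite[Section~2]{KPWZ10}.

Suppose that we also want to say that a region is in one piece. Write
$c(r)$ for this, and $c^{\le k}(r)$ for the statement that $r$ has at
most $k$ components. For example,
\[
c(r)\land c(s)\land C(r,s)\ \to\ c(r+s)
\]
is true in every space, whereas
\[
c(r)\land c(s)\ \to\ c(r\cdot s)
\]
fails in the plane. A comb with horizontal teeth and a comb with
vertical teeth are both connected, yet they can overlap in any number of
separate squares.

Reasoning with these predicates is expensive. Wolter and
Zakharyaschev~\cite{WZ00} proved that $\cC$ becomes \PSpace-complete
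when the whole space is required to be connected.
Pratt-Hartmann~\cite{PH02} proved that $\SFU$ with component counting is
\NExpTime-complete. The full classification is due to Kontchakov,
Pratt-Hartmann, Wolter and Zakharyaschev~\cite{KPWZ10}. Every language
from $\cB$ to $\SFU$ is \ExpTime-complete with $c$ and
\NExpTime-complete with the $c^{\le k}$. From $\cC$ upwards, one
occurrence of $c$ gives \PSpace{} and two already give \ExpTime.

The lower bounds in~\cite{KPWZ10} begin with a normal form for models,
called quasi-saws. Inside these, three separate constructions build a run
of a Turing machine, an infinite binary tree and an exponential grid.
A further argument adapts the tree to the plane, and a series of lemmas
on relativization removes the contact predicate. The \NExpTime{} upper
bound is quoted from~\cite{PH02}, and the \ExpTime{} upper bound is
obtained from dynamic logic with converse and nominals. We know of no
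simpler treatment in the later literature.

Our proof rests on the second example above. Label the teeth of both
combs with binary words. A square in which two teeth cross then carries
a pair of words, and a Boolean term can test any propositional condition
on that pair. Because a comb is connected, each tooth has to reach the
spine, and we can force it to pass through a crossing of a prescribed
kind on the way. Thus two connectedness constraints express that every
word in a set has suitable successors in that set. This is \ExpTime-hard
to decide, and one more atom, bounding the number of teeth, makes it
\NExpTime-hard. The argument uses only the definition of connectedness,
so it needs no normal form for models. The combs already lie in the
plane, and contact can be removed by inspecting the picture. We also give
a short \PSpace-hardness proof and prove the upper bounds directly.

Several ingredients are borrowed. Non-contact constraints are used to
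label components in~\cite{KPWZ10,KNPZ13}, and connectedness is used there
to force one region to reach another. The replacement of non-contact by
connectedness comes from~\cite{KPWZ10}; we use it in the form given
in~\cite{KNPZ11}. That a cardinality bound turns successor constraints
into a grid was observed by Tobies~\cite[Section~3.2]{Tob00} for
description logics. That a deterministic computation may be followed in
both directions is an idea found in~\cite{LP82} and used
in~\cite{KPWZ10}. The upper bounds combine filtration, applied to
connectedness as in~\cite{PH02,KPWZ10}, with Pratt's type
elimination~\cite{Pra79} and a recursion in the style of
Ladner~\cite{Lad77}. Our contribution is the pair of reductions in
Section~\ref{sec:complexity} and the economy of the resulting proof.

Sections~\ref{sec:without} and~\ref{sec:with} define the languages and
state the theorem. Section~\ref{sec:types} contains the lemma on types.
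Section~\ref{sec:complexity} proves the upper bounds and then the lower
bounds, and Section~\ref{sec:euclid} draws the consequences for $\R^n$.

\section{Background: languages without connectedness}\label{sec:without}

For a subset $X$ of a topological space $T$, we write $X^\circ$, $X^-$
and $\overline X$ for its interior, closure and complement. The sets of
the form $X^{\circ-}$ are called \emph{regular closed}. They form a
Boolean algebra $\RC(T)$, ordered by inclusion, in which
\[
X+Y=X\cup Y,\qquad X\cdot Y=(X\cap Y)^{\circ-},\qquad
-X=(\overline X)^-,\qquad \zero=\emptyset,\qquad \one=T .
\]
In each of the following languages, a formula is a Boolean combination
of atoms. A \emph{model} is a space together with values for the
variables. When the model is fixed, we do not distinguish a term from its
value.

\subsection*{The languages $\cB$, $\cC$ and $\cC^m$}
Variables range over $\RC(T)$, and terms are built with $+$, $\cdot$,
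$-$, $\zero$ and $\one$. The atoms of $\cB$ are equations, and
$\sigma\le\tau$ stands for $\sigma\cdot(-\tau)=\zero$. The language $\cC$
also has atoms $C(\sigma,\tau)$, meaning $\sigma\cap\tau\ne\emptyset$.
The language $\cC^m$ has, for every $k\ge2$, atoms
$C^k(\tau_1,\dots,\tau_k)$, meaning
$\tau_1\cap\dots\cap\tau_k\neq\emptyset$.

Any propositional formula can be read as a $\cB$-term. Let
$x=(x_1,\dots,x_\ell)$ and $y=(y_1,\dots,y_\ell)$ be tuples of variables.
For a word $w\in\{0,1\}^\ell$, let $[x=w]$ be the product of the $x_h$
for which bit $h$ of $w$ is $1$ and the $-x_h$ for which it is $0$. Let
$[x=y]$ be the term for $\bigwedge_h(x_h\leftrightarrow y_h)$. For every
propositional formula $R(x,y)$, the identities
\begin{equation}\label{eq:dnf}
\sum_w\,[x=w]=\one,\qquad\quad
R(x,y)=\sum_{R(w,w')\text{ true}}[x=w]\cdot[y=w']
\end{equation}
hold in all Boolean algebras.

\subsection*{The language $\SFU$}
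Variables range over all subsets of $T$. Terms are built with $\cup$,
$\cap$, complement, interior, $\zero$ and $\one$, and closure is defined
from interior and complement. The atoms are equations.

A $\cC^m$-formula $\varphi$ has a translation $\varphi^\dagger$ into
$\SFU$ of linear size: replace each variable $r$ by $r^{\circ-}$, and
write out the definitions of $+$, $\cdot$, $-$ and $C^k$. Since
$r^{\circ-}$ ranges over exactly $\RC(T)$, the formulas $\varphi$ and
$\varphi^\dagger$ are satisfiable over the same spaces. So
$\cB$, $\cC$, $\cC^m$, $\SFU$ is a chain along which lower bounds pass
upwards and upper bounds pass downwards.

\section{Languages with connectedness}\label{sec:with}

A set $X$ is \emph{connected} if it cannot be partitioned into two
non-empty sets that are closed in $X$. Its maximal connected subsets are
its \emph{components}. We need three elementary facts, where $k\ge1$.
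\begin{itemize}
\item[(F1)] Two connected sets with a common point have a connected union.
\item[(F2)] If $X$ has at most $k$ components, so does every continuous
  image of $X$.
\item[(F3)] $X$ has more than $k$ components if and only if it can be
  partitioned into $k+1$ non-empty sets that are closed in $X$.
\end{itemize}
For (F3), note that the parts of such a partition are also open in $X$,
and so are unions of components. Conversely, if $X$ has more than $k$
components, then any such partition with at most $k$ parts has a
disconnected part, which can be split in two.

Let $\cL$ be one of the four base languages. We obtain $\cL c$ by adding
atoms $c(\tau)$, meaning that $\tau$ is connected. We obtain $\cL cc$ by
adding atoms $c^{\le k}(\tau)$, meaning that $\tau$ has at most $k$
components, with $k\ge1$ written in binary. We identify $c$ with
$c^{\le1}$. The formulas of $\cL c$ with at most one occurrence of $c$
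make up $\cL c^1$. The translation $\dagger$ extends to these languages
and does not change the number of connectedness atoms.

For a class $\cK$ of spaces, $\Sat(\cL,\cK)$ is the set of
$\cL$-formulas that have a model over a space in $\cK$. We write \All{}
for the class of all spaces and \Con{} for the class of connected spaces.
(When the variables range over regular closed sets, these classes are
called \textsc{RegC} and \textsc{ConRegC} in~\cite{KPWZ10}.) Our aim is
to prove the following.

\begin{theorem}[\cite{KPWZ10}]\label{thm:main}
Let $\cL$ be any of $\cB$, $\cC$, $\cC^m$, $\SFU$, and let $\cK$ be
\All{} or \Con.
\begin{enumerate}
\item[\textup{(i)}] If $\cL\ne\cB$, then $\Sat(\cL c^1,\All)$ and
  $\Sat(\cL,\Con)$ are \PSpace-complete.
\item[\textup{(ii)}] $\Sat(\cL c,\cK)$ is \ExpTime-complete. If
  $\cL\ne\cB$, two occurrences of $c$ suffice for hardness.
\item[\textup{(iii)}] $\Sat(\cL cc,\cK)$ is \NExpTime-complete.
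\end{enumerate}
\end{theorem}

A formula $\varphi$ is satisfiable over \Con{} exactly when
$\varphi\land c(\one)$ is satisfiable over \All. It is therefore enough
to prove the upper bounds for the extensions of $\SFU$ over \All.

\section{Aleksandrov spaces of types}\label{sec:types}

A quasi-order $(W,\preceq)$ becomes a topological space, called an
\emph{Aleksandrov space}, when its upward closed subsets are taken as the
open sets. By a \emph{path} we mean a finite sequence in which
consecutive points are comparable. As is well known, two points of
$U\subseteq W$ are in the same component of $U$ exactly when a path in
$U$ joins them.

Fix a finite set $\Theta$ of $\SFU$-terms that is closed under subterms.
A \emph{type} is a set $t\subseteq\Theta$ whose characteristic function
respects the Boolean operations and constants, and which contains $\tau$
whenever it contains $\tau^\circ$. Let $\Box t$ be the set of members of
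$t$ of the form $\tau^\circ$, and put $s\preceq t$ if
$\Box s\subseteq\Box t$. For a set $W$ of types, let
$W_\tau=\{t\in W\mid\tau\in t\}$, and let $\fM_W$ be the model over
$(W,\preceq)$ that gives each variable $r$ the value $W_r$. Call $W$
\emph{saturated} if
\[
\text{for all $s\in W$ and $\tau^\circ\in\Theta\setminus s$, there is
$t\in W$ with $s\preceq t$ and $\tau\notin t$.}
\]
In any model, each point $\xi$ has a type
$\tp(\xi)=\{\tau\in\Theta\mid \xi\in\tau\}$.

\begin{lemma}\label{lem:types}
\textup{(a)} If $W$ is saturated, every $\tau\in\Theta$ has the value
$W_\tau$ in $\fM_W$.

\textup{(b)} The set $W$ of types of the points of a model $\fM$ is
saturated. The models $\fM$ and $\fM_W$ satisfy the same equations
between terms of $\Theta$. Every atom $c^{\le k}(\tau)$ with
$\tau\in\Theta$ that is true in $\fM$ is true in $\fM_W$.
\end{lemma}

\begin{proof}
(a) We use induction on terms, where only interior needs comment. If
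$\tau^\circ\in s$, then every $t\succeq s$ contains $\tau^\circ$ and
hence $\tau$, so $s$ is interior to $W_\tau$. If $\tau^\circ\notin s$,
saturation shows that it is not.

(b) For $s\in W$, the set $O_s=\{\xi\mid s\preceq\tp(\xi)\}$ is the
intersection of the finitely many open sets denoted by the terms in
$\Box s$. So $O_s$ is open, and $\tp$ is continuous. If $s=\tp(\xi)$ and
$\tau^\circ\in\Theta\setminus s$, then the neighbourhood $O_s$ of $\xi$
has a point outside $\tau$. This proves saturation. The value of
$\tau\in\Theta$ in $\fM$ is $\tp^{-1}(W_\tau)$, and $\tp$ maps it onto
$W_\tau$. The remaining claims now follow from (a) and (F2).
\end{proof}

\section{Computational complexity}\label{sec:complexity}

\subsection*{Upper bounds}

Lemma~\ref{lem:types} may merge components. To prevent this, we label
them. Put
\[
\delta(\tau,r)\ =\ \tau\cap(\tau\cap r)^-\cap(\tau\cap\overline r)^- .
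\]
The equation $\delta(\tau,r)=\zero$ holds exactly when $\tau\cap r$ and
$\tau\cap\overline r$ are both closed in $\tau$.

\begin{theorem}\label{thm:in-nexp}
$\Sat(\SFU cc,\All)$ is in \NExpTime.
\end{theorem}

\begin{proof}
Let $\fM\models\varphi$. For each atom $c^{\le k}(\tau)$ of $\varphi$
that is false in $\fM$, use (F3) to partition $\tau$ into non-empty,
relatively closed sets $X_0,\dots,X_k$. Take a fresh variable $r_h$ for
each binary digit of $k$, and interpret it as the union of those $X_j$
for which digit $h$ of $j$ is~$1$. Then $\delta(\tau,r_h)=\zero$ holds.
Let $\Theta$ consist of the subterms of $\varphi$ and of all these terms
$\delta(\tau,r_h)$, so that $|\Theta|=O(|\varphi|)$. Let $W$ be as in
Lemma~\ref{lem:types}(b).

Equations keep their truth values in $\fM_W$, and true counting atoms
remain true. Consider a false atom $c^{\le k}(\tau)$, and group the types
in $W_\tau$ according to which $r_h$ they contain. There are $k+1$
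groups. They are closed in $W_\tau$, because the equations
$\delta(\tau,r_h)=\zero$ still hold. So the atom remains false, and
$\fM_W\models\varphi$. To decide satisfiability, we therefore guess a
quasi-order with at most $2^{O(|\varphi|)}$ points, guess a valuation,
and evaluate $\varphi$.
\end{proof}

Now let $\varphi$ be an $\SFU c$-formula. In polynomial space we can run
through the truth assignments to its atoms that make it true, so we may
assume that it is a conjunction of literals. Replace each $\neg c(\tau)$
by
\[
(\delta(\tau,r)=\zero)\land(\tau\cap r\ne\zero)\land
(\tau\cap\overline r\ne\zero),
\]
with $r$ fresh. After taking symmetric differences and merging the
equations, we are left with
\[
\psi\ =\ (\rho=\zero)\ \land\ \bigwedge_{i=1}^p(\tau_i\ne\zero)\ \land\
\bigwedge_{j=1}^q c(\sigma_j).
\]
Let $\Theta$ be the set of subterms of $\psi$. Given types
$s_1,\dots,s_q$, the \emph{anchors}, call a set $W$ of types
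\emph{admissible} if
\begin{itemize}
\item[(A1)] $W$ is saturated and $W_\rho=\emptyset$;
\item[(A2)] for each $j$, every type in $W_{\sigma_j}$ is joined to $s_j$
  by a path in $W_{\sigma_j}$.
\end{itemize}
Any union of admissible sets is admissible, so there is a largest one,
$W^*$. We claim that
\begin{equation}\label{eq:criterion}
\text{$\psi$ is satisfiable}\quad\Longleftrightarrow\quad
\text{for some anchors, all the sets $W^*_{\tau_i}$ are non-empty.}
\end{equation}
If the right-hand side holds, then $\fM_{W^*}\models\psi$ by
Lemma~\ref{lem:types}(a). Conversely, let $W$ be the set of types of a
model of $\psi$, and choose $s_j$ in $W_{\sigma_j}$ whenever that set is
non-empty. By Lemma~\ref{lem:types}(b), $W$ is admissible and each
$W_{\tau_i}$ is non-empty. Since $W\subseteq W^*$, the claim follows.

\begin{theorem}\label{thm:in-exp}
$\Sat(\SFU c,\All)$ is in \ExpTime.
\end{theorem}

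\begin{proof}
There are at most $2^{q|\Theta|}$ choices of anchors. For each of them,
start with all types that omit $\rho$, and keep deleting any type that
lacks a witness required by saturation or a path required by (A2). A
witness or path that is missing from the current set is also missing
from its subsets, so no member of $W^*$ is deleted. The process stops at
an admissible set, which must be $W^*$, in time $2^{O(|\Theta|)}$. Now
apply~\eqref{eq:criterion}.
\end{proof}

With one connectedness constraint, paths need to be checked only once.

\begin{theorem}\label{thm:in-pspace}
$\Sat(\SFU c^1,\All)$ is in \PSpace.
\end{theorem}

\begin{proof}
For a set $A$ of types, let $\core(A)$ be its largest saturated subset.
A type $s\in A$ lies in $\core(A)$ if and only if, for every
$\tau^\circ\in\Theta\setminus s$, there is $t\in A$ with $\tau\notin t$
such that
\[
\Box t=\Box s\qquad\text{or}\qquad
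\bigl(\Box t\supsetneq\Box s\ \text{ and }\ t\in\core(A)\bigr).
\]
The condition is clearly necessary. It is sufficient because it makes
$\core(A)\cup\{t\in A\mid\Box t=\Box s\}$ saturated. This recursion has
depth at most $|\Theta|+1$, so a polynomial-space membership test for $A$
gives one for $\core(A)$.

By~\eqref{eq:criterion}, it suffices to test membership in $W^*$ in
polynomial space when $q\le1$. Let $G=\core(\{t\mid\rho\notin t\})$. If
$q=0$, then $W^*=G$. If $q=1$, let $K$ be the set of types joined to
$s_1$ by a path in $G_{\sigma_1}$, and put
\[
A=\{t\in G\mid \sigma_1\in t\text{ implies }t\in K\}.
\]
A path can be guessed step by step, and nondeterministic polynomial space
equals \PSpace~\cite{Sav70}. So membership in $K$, in $A$ and in
$\core(A)$ can be tested in polynomial space.

It remains to see that $W^*=\core(A)$. Every admissible set lies in $G$
by (A1), hence in $A$ by (A2), and hence in $\core(A)$. Conversely,
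consider the types of $G$ that lie above some member of $K$. They form a
saturated set, since $\preceq$ is transitive. They belong to $A$, since
any of them that contains $\sigma_1$ extends a path from $s_1$. Thus
$K\subseteq\core(A)$. It follows that $\core(A)_{\sigma_1}=K$, and so
$\core(A)$ is admissible.
\end{proof}

\subsection*{Lower bounds}

We use the usual coding of the configurations of a polynomial-space
Turing machine, on a given input, by words of polynomial length $\ell$.
As in the Cook--Levin theorem, the one-step relation is then defined by a
propositional formula that can be written down in polynomial time.

\begin{theorem}\label{thm:pspace-hard}
$\Sat(\cC,\Con)$, $\Sat(\cC,\R)$ and $\Sat(\cC c^1,\All)$ are
\PSpace-hard.
\end{theorem}

\begin{proof}
Take a deterministic polynomial-space machine and an input. Let $\win$
be the initial configuration. We may assume that there is just one
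accepting configuration, $\wacc$, and that it has no successor. Let
$E(x,y)$ say that $y$ is equal to $x$ or is the successor of $x$. Call a
word \emph{good} if it is a configuration from which the machine reaches
$\wacc$ in zero or more steps, and \emph{bad} otherwise. By determinism,
if $E(w,w')$ is true, then $w$ and $w'$ are both good or both bad. Let
$\Psi$ be the conjunction of
\begin{gather*}
E(x,y)=\one,\qquad [x=\win]\ne\zero,\qquad [x=\wacc]\ne\zero,\\
\neg C\bigl(x_g\cdot y_h,\ (-x_g)\cdot(-y_h)\bigr),\qquad
\neg C\bigl(x_g\cdot(-y_h),\ (-x_g)\cdot y_h\bigr)
\qquad(1\le g,h\le\ell).
\end{gather*}
Call the non-empty regions $[x=w]\cdot[y=w']$ \emph{cells}. The second
line says that any two cells which meet have the same $w$ or the same
$w'$.

Suppose that $\Psi$ holds over a connected space. The cells cover the
space, and $E(w,w')$ is true for each of them. So each cell has two good
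words or two bad words, and cells of different kinds do not meet. The
unions of the good cells and of the bad cells are therefore disjoint
closed sets covering the space. The first is non-empty, because
$[x=\wacc]\ne\zero$, so the second is empty. Since $[x=\win]\ne\zero$,
the word $\win$ is good and the machine accepts.

Conversely, let $w_0,\dots,w_N$ be an accepting run. Cut $\R$ at $2N$
points into closed intervals, and label these from left to right with
\[
(w_0,w_0),\ (w_0,w_1),\ (w_1,w_1),\ (w_1,w_2),\ \dots,\ (w_N,w_N).
\]
Let $x_h$ be the union of the intervals whose first word has $1$ as bit
$h$, and define $y_h$ likewise from the second word. Adjacent labels
agree in one coordinate, so $\Psi$ holds over $\R$. This proves the first
two claims. For the third, use $\Psi\land c(\one)$.
\end{proof}

The other two lower bounds have a common source. A \emph{system} $S$
consists of a word $\win\in\{0,1\}^\ell$ and two propositional formulas
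$R_1(x,y)$ and $R_2(x,y)$. A \emph{solution} of $S$ is a set
$X\subseteq\{0,1\}^\ell$ such that $\win\in X$ and
\[
\text{for all $w\in X$ and $i\in\{1,2\}$, there is $w'\in X$ with
$R_i(w,w')$.}
\]
A solution is \emph{ordered} if it can be listed as $w_1,\dots,w_N$ so
that, for all $i$ and $j$, we have $R_i(w_j,w_{f_i(j)})$ for some index
$f_i(j)\ge j$.

\begin{lemma}\label{lem:systems}
\textup{(a)} It is \ExpTime-hard to decide whether a system has a
solution.

\textup{(b)} It is \NExpTime-hard to decide whether a system has a
solution of size at most $k$, where $k$ is given in binary.

In both reductions, each positive instance has a solution of the required
kind that is ordered.
\end{lemma}

\begin{proof}
(a) Every language in \ExpTime{} is accepted by an alternating machine
that runs in polynomial space~\cite{CKS81}. We may assume that all its
computations halt and that each non-halting configuration has two
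successors. Let $\win$ be the initial configuration, and let $R_i(x,y)$
say that one of the following holds:
\begin{itemize}
\item $x$ is universal and $y$ is its $i$th successor;
\item $x$ is existential and $y$ is one of its successors;
\item $x$ is a halting, accepting configuration and $y=x$.
\end{itemize}
If $X$ is a solution, then the machine accepts from every member of $X$
that is reachable from $\win$, by induction on the length of the longest
computation from that member. Conversely, if the machine accepts from
$\win$, then the reachable configurations from which it accepts form a
solution. The one-step relation has no cycles on this set, so we can
list each configuration before its successors.

(b) The following problem is \NExpTime-complete~\cite{vEB97}. We are
given $m$ in unary, a finite set of square tile types with coloured
sides, and one type $\gamma_0$. We ask whether the $2^m\times2^m$ grid
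can be tiled so that adjacent sides have equal colours and $\gamma_0$ is
at $(0,0)$.

Code by words the triples $(a,b,\gamma)$, where $0\le a,b<2^m$ and
$\gamma$ is a tile type. Put $\win=(0,0,\gamma_0)$ and $k=4^m$. Let
$R_1(x,y)$ say that $x$ is a triple $(a,b,\gamma)$ and that either
$a=2^m-1$ and $y=x$, or $y$ is a triple $(a+1,b,\gamma')$ where $\gamma'$
fits to the right of $\gamma$. Define $R_2$ in the same way for the
vertical direction. These formulas have polynomial size. By induction on
$a+b$, every solution contains a triple for each position $(a,b)$. A
solution of size at most $4^m$ contains exactly one for each position,
and so is a tiling. Conversely, a tiling listed in lexicographic order of
positions is an ordered solution of size $4^m$.
\end{proof}

To express the definition of a solution, we use the $\cC$-formula
\begin{multline*}
\cut(d,z,\mu;x)\ =\ (z\le d)\ \land\ (z\ne d)\ \land\
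\neg C\bigl(z\cdot(-\mu),\ d\cdot(-z)\bigr)\\
\land\ \bigwedge_{h=1}^{\ell}\neg C\bigl(z\cdot x_h,\ z\cdot(-x_h)\bigr).
\end{multline*}
Think of $d$ as a comb and of $z$ as the outer parts of its teeth. The
formula says that $z$ is attached to the rest of $d$ only through $\mu$,
and that the word spelt by $x$ does not change along a piece of $z$.

\begin{lemma}\label{lem:cut}
Suppose that $c(d)\land\cut(d,z,\mu;x)$ holds in a model. Then the
regions $z\cdot[x=w]$, for $w\in\{0,1\}^\ell$, are pairwise disjoint and
have union $z$. Moreover,
\[
z\cdot[x=w]\ne\zero\quad\text{implies}\quad\mu\cdot[x=w]\ne\zero .
\]
\end{lemma}

\begin{proof}
The union is $z$ by~\eqref{eq:dnf}. If two words differ at bit $h$, one
of the corresponding regions lies in $z\cdot x_h$ and the other in
$z\cdot(-x_h)$, so they are disjoint.

Suppose that $A=z\cdot[x=w]$ is non-empty and $\mu\cdot[x=w]=\zero$. Then
$A\le z\cdot(-\mu)$, so $A$ does not meet $d\cdot(-z)$. Hence $A$ is
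disjoint from
\[
B\ =\ d\cdot(-z)\ +\ \sum_{w'\ne w}z\cdot[x=w'] .
\]
Since $z\le d$ and $z\ne d$, we have $A\cup B=d$ and $B\neq\emptyset$.
Both sets are closed, which contradicts $c(d)$.
\end{proof}

Given a system $S$, let $\Phi_S$ be the conjunction of
\begin{gather}
c(d),\qquad c(e),\qquad z_1\cdot z_2\cdot[x=\win]\ne\zero,
  \label{eq:start}\\
\cut\bigl(d,\ z_i,\ z_0\cdot R_i(x,y);\ x\bigr)\qquad(i=1,2),
  \label{eq:step}\\
\cut\bigl(e,\ z_0,\ z_1\cdot z_2\cdot[x=y];\ y\bigr).
  \label{eq:return}
\end{gather}
Conjunct~\eqref{eq:step} passes from a word on $d$ to its successors on
$e$, and~\eqref{eq:return} copies words from $e$ back to $d$.

\begin{lemma}\label{lem:sound}
If $\Phi_S$ is satisfiable, then $S$ has a solution. If
$\Phi_S\land c^{\le k}(z_1)$ is satisfiable, then $S$ has a solution of
size at most $k$.
\end{lemma}

\begin{proof}
In a model of $\Phi_S$, put
$X=\{w\mid z_1\cdot z_2\cdot[x=w]\ne\zero\}$. Then $\win\in X$
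by~\eqref{eq:start}. Let $w\in X$ and $i\in\{1,2\}$.
Lemma~\ref{lem:cut}, applied to~\eqref{eq:step}, gives
$z_0\cdot R_i(x,y)\cdot[x=w]\ne\zero$. By~\eqref{eq:dnf}, there is $w'$
with $R_i(w,w')$ and $z_0\cdot[y=w']\ne\zero$. Lemma~\ref{lem:cut},
applied to~\eqref{eq:return}, now gives
$z_1\cdot z_2\cdot[x=y]\cdot[y=w']\ne\zero$, and so $w'\in X$. Thus $X$
is a solution. Finally, the non-empty regions $z_1\cdot[x=w]$ partition
$z_1$ into at least $|X|$ closed sets. By (F3), $c^{\le k}(z_1)$ implies
$|X|\le k$.
\end{proof}

For the converse, say that two regions are \emph{strongly separated} if
they are included, respectively, in two disjoint, non-empty, connected,
regular closed sets.

\begin{lemma}\label{lem:combs}
If $S$ has an ordered solution of size $N$, then $\Phi_S$ has a model
over $\R^2$ in which $z_1$ has $N$ components, and in which $\sigma$ and
$\tau$ are strongly separated for each conjunct $\neg C(\sigma,\tau)$ of
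$\Phi_S$.
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.55]
\begin{scope}
  \foreach \p/\q in {1/2,2/3,3/3}{
    \fill[black!15] (1,2*\p) rectangle (2*\q+1,2*\p+1);
    \fill[black!55] (2*\q,2*\p) rectangle (2*\q+1,2*\p+1);}
  \combs
\end{scope}
\begin{scope}[xshift=12cm]
  \foreach \p in {1,2,3}{
    \fill[black!15] (2*\p,1) rectangle (2*\p+1,2*\p+1);
    \fill[black!55] (2*\p,2*\p) rectangle (2*\p+1,2*\p+1);}
  \combs
\end{scope}
\end{tikzpicture}
\caption{The combs $d$ and $e$ for $N=3$. The shaded region is $z_1$ on
the left, for $f_1(1)=2$ and $f_1(2)=f_1(3)=3$, and $z_0$ on the right.
The last square of each shaded tooth is dark.}\label{fig:combs}
\end{figure}

\begin{proof}
Let $w_1,\dots,w_N$ and $f_1,f_2$ be as in the definition of an ordered
solution, and put $f_0(j)=j$ and $J_j=[2j,2j+1]$. All our regions are
unions of closed unit squares of the integer grid, and on such regions
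the Boolean operations act square by square. For a sequence
$a=(a_1,\dots,a_N)$ of integers between $0$ and $2N+1$, define
\begin{align*}
\Lc(a)&=\bigl((-\infty,0]\times\R\bigr)\ \cup\
  \textstyle\bigcup_j\,[0,a_j]\times J_j,\\
\Rc(a)&=\bigl([2N+2,\infty)\times\R\bigr)\ \cup\
  \textstyle\bigcup_j\,[a_j+1,2N+2]\times J_j .
\end{align*}
These two combs are disjoint, non-empty, connected and regular closed.
For $i=0,1,2$, put
\[
Z_i=\textstyle\bigcup_j\,[1,2f_i(j)+1]\times J_j .
\]
Writing $*$ for reflection in the main diagonal, we interpret the
variables as follows (Fig.~\ref{fig:combs}):
\begin{align*}
d&=\Rc(0,\dots,0), & x_h&=\textstyle\bigcup\{\R\times J_j\mid
  \text{bit $h$ of $w_j$ is }1\}, & z_1&=Z_1,\quad z_2=Z_2,\\
e&=d^*, & y_h&=x_h^*, & z_0&=Z_0^* .
\end{align*}
Clearly $d$ and $e$ are connected, and $z_1$ has $N$ components.

On the square $J_{j'}\times J_j$, the tuples $x$ and $y$ spell $w_j$ and
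$w_{j'}$. This square lies in $z_0$ if $j'\ge j$. For $i=1,2$, it lies in
$z_i$ if $j'\le f_i(j)$. Since $f_i(j)\ge j$, it follows that
\[
J_{f_i(j)}\times J_j\ \subseteq\ z_0\cdot R_i(x,y)\quad(i=1,2),\qquad
J_j\times J_j\ \subseteq\ z_1\cdot z_2\cdot[x=y].
\]
Taking the $j$ for which $w_j=\win$, we obtain~\eqref{eq:start}.

After reflecting~\eqref{eq:return}, each of the three remaining conjuncts
has the form $\cut(d,Z_i,\mu;x)$, where $\mu$ includes the last square
$J_{f_i(j)}\times J_j$ of every tooth of $Z_i$. Plainly $Z_i\le d$ and
$Z_i\ne d$. With $a_j=2f_i(j)$, we have
\[
Z_i\cdot(-\mu)\subseteq\Lc(a),\qquad d\cdot(-Z_i)=\Rc(a).
\]
With $a_j=2N+1$ if bit $h$ of $w_j$ is $1$, and $a_j=0$ otherwise, we
have
\[
Z_i\cdot x_h\subseteq\Lc(a),\qquad Z_i\cdot(-x_h)\subseteq\Rc(a).
\]
So every non-contact conjunct holds, with strong separation.
\end{proof}

\begin{theorem}\label{thm:hard}
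Let $\cK$ be any class of spaces that contains $\R^2$. Then
$\Sat(\cC c,\cK)$ is \ExpTime-hard, even for formulas with two
occurrences of $c$. Moreover, $\Sat(\cB c,\cK)$ is \ExpTime-hard and
$\Sat(\cB cc,\cK)$ is \NExpTime-hard.
\end{theorem}

\begin{proof}
The formula $\Phi_S$ is computable in polynomial time and has two
occurrences of $c$. So the first claim follows from
Lemmas~\ref{lem:systems}(a), \ref{lem:sound} and~\ref{lem:combs}.

The predicate $C$ occurs in $\Phi_S$ only in conjuncts
$\neg C(\sigma,\tau)$. Replace each of these by
\[
(\sigma\le u)\land(\tau\le v)\land c(u)\land c(v)\land\neg c(u+v),
\]
with fresh variables $u$ and $v$, and call the resulting
$\cB c$-formula $\Phi'_S$. By (F1), $\Phi'_S$ implies $\Phi_S$, so
Lemma~\ref{lem:sound} applies to it. The model of Lemma~\ref{lem:combs}
satisfies $\Phi'_S$ once each pair $u,v$ is interpreted by the sets that
witness strong separation. Hence $S\mapsto\Phi'_S$ and
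$(S,k)\mapsto\Phi'_S\land c^{\le k}(z_1)$, composed with the two
reductions of Lemma~\ref{lem:systems}, prove the other two claims.
\end{proof}

Theorem~\ref{thm:main} is now proved. Its upper bounds follow from
Theorems~\ref{thm:in-nexp}--\ref{thm:in-pspace}, and its lower bounds
from Theorems~\ref{thm:pspace-hard} and~\ref{thm:hard}.

\begin{remark}
It is also remarked in~\cite[Section~5]{KPWZ10} that satisfiability stays
in \PSpace{} when $c$ is applied to any number of terms $\sigma_j$, if
the formula declares them pairwise disjoint. This is true for regular
closed terms, and more generally whenever the formula has conjuncts
$\sigma_j\cap\sigma_i^-=\zero$ for all $i\ne j$. In the proof of
Theorem~\ref{thm:in-pspace}, define a set $K_j$ for each $j$, and let $A$
impose all the corresponding conditions. A type of $G$ above a member of
$K_j$ cannot contain $\sigma_i$ for $i\ne j$, so the argument is
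unchanged.

For arbitrary disjoint sets, however, the problem is \ExpTime-hard. In
$\Phi_S^\dagger$, replace $c(d^\dagger)\land c(e^\dagger)$ by
\[
c(r)\land c(s)\land(r\cap s=\zero)\land(r^-=d^\dagger)\land
(s^-=e^\dagger).
\]
The new formula implies the old one, because the closure of a connected
set is connected. Conversely, take a model of the old formula over $T$.
Pass to $T\times\{0,1\}$, with the indiscrete topology on $\{0,1\}$, and
replace each set $X$ by $X\times\{0,1\}$. Interpret $r$ and $s$ as the
products of the original $d^\dagger$ with $\{0\}$ and of the original
$e^\dagger$ with $\{1\}$. This satisfies the new formula.
\end{remark}

\section{Euclidean spaces}\label{sec:euclid}

The Euclidean lower bounds of~\cite{KPWZ10} need no further construction.

\begin{corollary}\label{cor:euclid}
Let $\cL$ be any of $\cB$, $\cC$, $\cC^m$, $\SFU$. For every $n\ge2$,
$\Sat(\cL c,\R^n)$ is \ExpTime-hard and $\Sat(\cL cc,\R^n)$ is
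\NExpTime-hard. If $\cL\ne\cB$, then $\Sat(\cL,\R^n)$ is \PSpace-hard for
every $n\ge1$.
\end{corollary}

\begin{proof}
The map $X\mapsto X\times\R$ embeds the Boolean algebra $\RC(\R^n)$ in
$\RC(\R^{n+1})$. It preserves contact, non-contact and the number of
components. So the models built for Theorems~\ref{thm:pspace-hard}
and~\ref{thm:hard} give models in all higher dimensions. The converse
directions of those reductions were proved for all connected spaces.
\end{proof}

Shehtman~\cite{She99} showed that an $\SFU$-formula is satisfiable over
$\R^n$, for any given $n\geq1$, if and only if it is satisfiable over
some non-empty connected space. As in~\cite{KPWZ10}, it follows that the
\PSpace{} bound in Corollary~\ref{cor:euclid} is tight.

For $\cB c$ and $\cB cc$, the exponential lower bounds in~\cite{KPWZ10}
require $n\ge3$. The case $n=2$ is nevertheless not new: $\cB c$ was
later shown to be undecidable in the plane~\cite{KNPZ11,KNPZ13}. That
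result depends on planarity, and so gives no lower bound over \All{} or
\Con.

\section{Conclusion}

We have reproved the complexity classification of~\cite{KPWZ10} over
arbitrary and connected spaces, together with its Euclidean lower bounds;
see Table~\ref{tab:summary}. The proof of Theorem~\ref{thm:main} assumes
only elementary topology, Savitch's theorem, and the standard
descriptions of \ExpTime{} by alternation and of \NExpTime{} by tiling.
We have not revisited the separate results of that paper on the
differences between dimensions, or its upper bounds for connectedness
over the real line.

The proof also shows where each increase in complexity comes from. With
one connected region, it is enough to search once for paths to an anchor.
With two, each region can place new demands on the other, and together
they can describe an alternating computation. A bound on the number of
components forces different demands to share their witnesses, and this
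turns a branching computation into a grid.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & \All & \Con & $\R^n$, $n\ge2$\\
\hline
$\cL$ \ ($\cL\ne\cB$) & & \PSpace & \PSpace\\
$\cL c^1$ \ ($\cL\ne\cB$) & \PSpace & & \\
$\cL c$ & \ExpTime & \ExpTime & \ExpTime-hard\\
$\cL cc$ & \NExpTime & \NExpTime & \NExpTime-hard\\
\hline
\end{tabular}
\caption{The bounds obtained above, for $\cL$ among $\cB$, $\cC$,
$\cC^m$ and $\SFU$. Entries not marked `hard' are completeness
results.}\label{tab:summary}
\end{table}

\end{document}
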